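# Bragg spectroscopy of disordered lattice bosons at arbitrary interaction: an exact measure of the superfluid fraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dynamic structure factor of the one-dimensional Bose-Hubbard model in a random or quasi-periodic potential, at zero temperature and in the thermodynamic limit. The overlap of two Bragg scans has been proposed as an estimate of the localization transition, on numerical evidence for hardcore bosons. We prove that a suitably normalized overlap is an exact order parameter. The result holds for every interaction strength, every bounded stationary potential and any finite cap on the site occupation. At small wave vectors the overlap tends to one if and only if the superfluid stiffness vanishes. When the ratio of the two wave vectors is large enough, it tends exactly to the normal fraction. The proof rests on a decomposition of the spectrum into an acoustic and a non-dispersive part, and on a Kohn formula valid for the infinite chain. For hardcore bosons we obtain the stiffness in closed form at every chemical potential.

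## 1. Introduction

Disorder and repulsion can each destroy the superfluidity of lattice bosons, producing a Bose glass or a Mott insulator [1,2]. Cold atoms in quasi-periodic lattices give access to the transition from superfluid to Bose glass in one and two dimensions [3,4]. The transition is usually inferred from coherence or transport. The quantity that defines it, the superfluid stiffness, is harder to reach.

Bragg spectroscopy offers another route. Roux, Minguzzi and Roscilde [5] found that localization turns the dispersing ridges of the dynamic structure factor $S(k,\omega)$ into horizontal ones. They proposed to quantify this by the overlap of two $\omega$-scans taken at different wave vectors. They tested the overlap on 60 trapped hardcore bosons in a quasi-periodic potential, where all single-particle states localize at the same point. Whether it locates the transition at finite interaction, or for true disorder, was left open. Later proposals based on quench spectroscopy also rest on numerical evidence [6].

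Two-fluid hydrodynamics suggests an answer, since it assigns the superfluid part of the $f$-sum rule to the phonons [7]. This picture has been developed for periodic and disordered condensates [8–10]. It presupposes the low-energy theory, however, and a microscopic derivation needs two further steps. The first is that the spectrum has a limit at fixed $\omega/k$. The rigorous theory of Ref. [11] treats clustering, translation-invariant states, and uses generalized limits because the existence of the ordinary one was not known. The second is that the Drude weight equals the superfluid stiffness. Kohn's formula [12] is a finite-size identity, and the usual argument for this equality requires a gap [13].

In this paper we supply both steps without assuming a gap, decay of correlations or a Luttinger liquid. Our main result concerns the common area $O$ of two normalized absorption spectra, taken at wave vectors $k$ and $k/\lambda$. For every $\lambda>1$ it has a limit as $k\to0$, and

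$$1-f_s\;\le\;\lim_{k\to0}O(k,k/\lambda)\;\le\;1-\frac{f_s}{M}. \tag{1}$$

Here $f_s$ is the superfluid fraction and $M$ is an explicit positive integer, equal to 1 once $\lambda$ exceeds a finite threshold. The overlap thus locates the transition exactly, whether or not the excitations all localize together.

Section 2 defines the model and the observables. Section 3 derives the structure of the spectrum at long wavelengths, and Section 4 identifies its acoustic weight with the stiffness. Section 5 proves (1), and Section 6 solves the hardcore case. Experimental aspects and conclusions follow in Sections 7 and 8.

## 2. Bose-Hubbard Hamiltonian and observables

### 2.1. Models

We set $\hbar$ and the lattice spacing to one and consider

$$\mathcal H=-\sum_xT_x+\sum_x W_x,\qquad T_x=J(b^\dagger_{x+1}b_x+\mathrm{h.c.}),\qquad W_x=\frac U2n_x(n_x-1)+(w_x-\mu)n_x. \tag{2}$$

Here $J>0$, while $U$ and $\mu$ are arbitrary. Occupations are restricted to $0\le n_x\le n_*$, with $n_*$ any finite integer. Hardcore bosons have $n_*=1$, and the exact diagonalizations of Ref. [5] use $n_*=6$.

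The potential is any bounded stationary random sequence. The two standard examples are:

1. the quasi-periodic (QP) potential $w_x=\frac V2[1+\cos(2\pi rx+2\phi)]$, with $r$ irrational and $\phi$ uniformly distributed;
2. the random-box (RB) potential, with independent $w_x$ uniform in $[0,V]$.

A local operator $B$ acts on finitely many sites and may depend continuously on finitely many $w_x$. We write $B_x$ for its translates. The brackets $\langle\cdot\rangle$ include the disorder average $\mathbb E$.

By a *ground state* we mean a state of the infinite chain that is translation invariant, is real in the occupation basis, has the lowest energy per site $e_0$, and satisfies

$$\langle B^\dagger[\mathcal H,B]\rangle\ge0\quad\text{for all local }B. \tag{3}$$

Ground states form a compact convex set, which contains the limits of open-chain ground states averaged over disorder and translations. By (3) they are stationary and have non-negative excitation energies [14]. We assume that the hopping energy $\mathcal T=\langle T_0\rangle$ is nonzero.

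We use the Lieb-Robinson bound [15]: for local $B$ and $B'$,

$$\|[B_x(t),B']\|\le \mathrm{const}\times e^{v_0|t|-|x|}. \tag{4}$$

The velocity $v_0$ is a numerical multiple of $Jn_*$. It does not depend on the on-site terms $W_x$.

### 2.2. Dynamic structure factor

For a real symmetric local operator $F$, define

$$C_F(x,t)=\langle[F_0,[\mathcal H,F_x(t)]]\rangle,\qquad \hat C_F(k,t)=\sum_xe^{-ikx}C_F(x,t).$$

The kernel is real. It is even in $t$ by time reversal, and then even in $x$ by stationarity. Inequality (3) gives

$$\langle[B^\dagger,[\mathcal H,B]]\rangle=\langle B^\dagger[\mathcal H,B]\rangle+\langle B[\mathcal H,B^\dagger]\rangle\ge0. \tag{5}$$

Apply this to $B=\sum_{x=1}^L\sum_ja_je^{ikx}F_x(t_j)$, divide by $L$ and let $L\to\infty$. It follows that $\hat C_F(k,t)$ is positive definite in $t$. Hence there are positive measures $M^F_k$ on $[0,\infty)$ with

$$\hat C_F(k,t)=\int\cos(\omega t)\,M^F_k(d\omega). \tag{6}$$

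For $F=n$ this measure is $2\omega S(k,\omega)\,d\omega$, with $S$ the disorder-averaged dynamic structure factor per site. The product $\omega S$ is proportional to the energy absorption rate in a Bragg experiment.

Let $I_x=iJ(b^\dagger_{x+1}b_x-\mathrm{h.c.})$ be the current, so that $\dot n_x=I_{x-1}-I_x$. Comparing values at $t=0$ and time derivatives gives $\hat C_n=(2-2\cos k)\,\hat C$, where

$$C(x,t)=\mathcal T\delta_{x0}-i\int_0^t\langle[I_x(t'),I_0]\rangle\,dt'. \tag{7}$$

Therefore

$$\hat C(k,t)=\mathcal T\int\cos(\omega t)\,\nu_k(d\omega),\qquad \nu_k(d\omega)=\frac{\omega S(k,\omega)\,d\omega}{\mathcal T(1-\cos k)}. \tag{8}$$

The measure $\nu_k$ is the absorption spectrum normalized to unit area. By continuity of $\hat C$, it converges weakly as $k\to0$ to a measure $\nu_0$, the normalized optical conductivity. The Drude weight is $D=\mathcal T\,\nu_0(\{0\})$.

### 2.3. Superfluid stiffness

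We define the stiffness thermodynamically, through a uniform imaginary gauge field $A$. This is the standard definition as the inverse tilt modulus of the boson world lines [16]. Let

$$\mathcal H_L(A)=\sum_{x=1}^LW_x-J\sum_{x=0}^L\left(e^{A}b^\dagger_{x+1}b_x+e^{-A}b^\dagger_xb_{x+1}\right), \tag{9}$$

where $b_0$ and $b_{L+1}$ are replaced by the number $\sqrt{n_*}$. The two end terms are particle reservoirs, which allow a current to flow.

The matrix (9) is irreducible and has non-positive off-diagonal elements. By the Perron-Frobenius theorem, its eigenvalue of smallest real part, $E_L(A)$, is real and simple. Let $e(A)$ be any limit point of $\mathbb E E_L(A)/L$ as $L\to\infty$. The stiffness and the superfluid fraction are

$$\rho_s=\lim_{A\to0}\frac{2\,[e_0-e(A)]}{A^2},\qquad f_s=\frac{\rho_s}{\mathcal T}. \tag{10}$$

Section 4 shows that this limit exists. The substitution $A=i\varphi$ gives formally the familiar cost $\rho_s\varphi^2/2$ of a phase gradient. The normalization by $\mathcal T$ makes $f_s=1$ for a gas whose current is conserved.

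## 3. Dynamic structure factor at long wavelengths

We first show that the Drude weight, and nothing else, moves with $k$ at long wavelengths. We state the result for a general kernel, because it will be used twice.

**Proposition 1.** *Let $C(x,t)$ be real and continuous in $t$, with $|C(x,t)|\le\mathrm{const}\times e^{v_0|t|-|x|}$. Suppose that $\hat C(k,t)=\int\cos(\omega t)M_k(d\omega)$ with positive measures $M_k$, and put $a=M_0(\{0\})$. There is a measure $m$ on $[0,v_0]$, of mass $a$, such that for every $v>v_0$ and $k\downarrow0$:*

*(i) the part of $M_k$ in $\omega\le vk$, expressed in the variable $c=\omega/k$, converges weakly to $m$;*

*(ii) the part of $M_k$ in $\omega>vk$ converges weakly on $(0,\infty)$ to $M_0-a\delta_0$.*

It is known that a passive response with a strict light cone is a Herglotz function of two variables [17], and that such functions have directional boundary derivatives [18]. The proof below combines these ideas and accounts for the tails outside the cone that occur on a lattice.

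### 3.1. Positivity at complex wave vectors

Fix $v>v_0$. For real $k$ and $\operatorname{Re}s>0$, the admittance

$$Y(k,s)=\int_0^\infty e^{-st}\hat C(k,t)\,dt=\int\frac{s}{s^2+\omega^2}\,M_k(d\omega)$$

has non-negative real part. The terms with $|x|>vt$ contribute to $Y$ at most

$$C_1=\int_0^\infty dt\sum_{|x|>vt}|C(x,t)|<\infty .$$

Define

$$\Phi(z_+,z_-)=C_1+\int_0^\infty dt\sum_{|x|\le vt}C(x,t)\exp\left[-\frac{z_+}2\Big(t+\frac xv\Big)-\frac{z_-}2\Big(t-\frac xv\Big)\right].$$

The kernel is bounded by $\max_k\hat C(k,0)$. Hence $\Phi$ is analytic for $\operatorname{Re}z_\pm>0$, and bounded on each set $\operatorname{Re}z_\pm\ge\epsilon>0$.

Write $z_\pm=s\pm ivk$. Then $k$ is real exactly when $\operatorname{Re}z_+=\operatorname{Re}z_-$, and in that case

$$|\Phi-C_1-Y(k,s)|\le C_1. \tag{11}$$

So $\operatorname{Re}\Phi\ge0$ on the set $\operatorname{Re}z_+=\operatorname{Re}z_-=\epsilon$. The Poisson formula in each variable extends this to $\operatorname{Re}z_\pm\ge\epsilon$. Since $\epsilon$ is arbitrary, $\operatorname{Re}\Phi\ge0$ whenever $\operatorname{Re}z_\pm>0$.

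### 3.2. The scaling limit

Put $\Phi_\epsilon(z)=\epsilon\Phi(\epsilon z)$. For real $z_\pm>0$, the function $\zeta\mapsto\Phi(\zeta z_+,\zeta z_-)$ has non-negative real part in the right half-plane. By the Herglotz representation, $\Phi_\epsilon(z)$ converges as $\epsilon\downarrow0$, the limit being fixed by the atom of the representing measure at the origin. In particular, (11) gives $\Phi_\epsilon(1,1)\to a$.

The functions $\Phi_\epsilon$ have non-negative real part and are bounded at one point, so they form a normal family. All their limit points agree for real $z_\pm>0$, and therefore everywhere. Thus $\Phi_\epsilon$ converges to an analytic function $\Phi_0$ on $\operatorname{Re}z_\pm>0$.

Let $m_k$ be $M_k$ expressed in the variable $c=\omega/k$. For $q>0$, choose $s=k/q$ in (11). This gives

$$\int\frac{m_k(dc)}{1+q^2c^2}=sY(k,s)\;\longrightarrow\;\Phi_0(1+ivq,1-ivq)\qquad(k\downarrow0).$$

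By the continuity theorem for Stieltjes transforms, $m_k$ converges vaguely to a measure $m$ with

$$\int\frac{m(dc)}{1+q^2c^2}=\Phi_0(1+ivq,1-ivq).$$

Letting $q\to0$ shows that $m$ has mass $a$. The right side is analytic for complex $|q|<1/v$. Its Taylor coefficients are, up to sign, the even moments of $m$, so $m$ is supported in $[0,v]$. The measure $m$ does not depend on $v$, and its support therefore lies in $[0,v_0]$. This proves (i).

Finally, $M_k\to M_0$ weakly, while the part in $\omega\le vk$ tends to $a\delta_0$. Subtracting the two gives (ii). ∎

We apply Proposition 1 to the kernel (7), divided by $\mathcal T$. From now on $m$ denotes the resulting distribution of velocities, of mass $D/\mathcal T$, and $c_*\le v_0$ denotes the upper end of its support (zero if $m=0$). The absorption spectrum consists of an acoustic part of weight $D/\mathcal T$ at $\omega=ck$, and a remainder that becomes independent of $k$. No weight is left at intermediate frequencies such as $\omega\sim\sqrt k$.

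## 4. Drude weight and superfluid stiffness

We now identify the acoustic weight.

**Theorem 2.** *For every ground state, every $L\ge2$ and every real $A$,*

$$\mathbb E E_L(A)\le L\left(e_0-\tfrac12DA^2\right). \tag{12}$$

*The limit (10) exists, and $\rho_s$ is the maximum of $D$ over ground states. In particular, $\rho_s=D$ if the ground state is unique.*

If several ground states coexist, we choose in later sections one that attains the maximum.

The proof optimizes a phase twist over local many-body corrections. Variational twists go back to Leggett [19], and the projection used in Section 4.2 is familiar from the theory of reversible Markov processes [20]. A related formula for a single pair in a disordered flat band was recently proved in Ref. [21].

### 4.1. A variational formula for the Drude weight

Call $F$ *admissible* if it is local, real symmetric and number conserving. Put $\Gamma=\sum_xF_x$ and $X=\sum_xx\,n_x$. For a real combination $B$ of time translates of $X$ and $\Gamma$, let $\mathcal E(B)$ be the expectation per site of $[B,[\mathcal H,B]]$. Since $[\mathcal H,X]=-i\sum_xI_x$,

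$$\mathcal E(X+\Gamma)=\langle q_F\rangle,\qquad q_F=T_0-2i\sum_x[F_0,I_x]+\sum_x[F_0,[\mathcal H,F_x]]. \tag{13}$$

The operator $q_F$ is local and real symmetric.

The form $\mathcal E$ is the $k\to0$ limit of (5) per site, with $\Gamma$ replaced by $\sum_xe^{ikx}F_x$ and $X$ by $\sum_xe^{ikx}n_x/ik$. It is therefore non-negative and invariant under time evolution. The time autocorrelations of $X$ and $\Gamma$ in this form are $\hat C(0,t)$ and $\hat C_F(0,t)$.

**Lemma 3.** *In every ground state, $D=\inf_F\langle q_F\rangle$, the infimum being over admissible $F$.*

*Proof.* Let $B^\tau$ be the average of $B(t)$ over $|t|\le\tau$. By (8),

$$\mathcal E(X^\tau)=\mathcal T\int\left(\frac{\sin\omega\tau}{\omega\tau}\right)^2\nu_0(d\omega)\;\longrightarrow\;D\qquad(\tau\to\infty).$$

The difference $X^\tau-X$ is the sum of the translates of

$$\frac1{2\tau}\int_{-\tau}^\tau dt\int_0^tI_0(t')\,dt'.$$

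Evolving $I_0$ with $\mathcal H$ restricted to $[-R,R]$ turns this into an admissible operator. By (4) the error decays exponentially in $R$ at fixed $\tau$, so the corresponding values of $\mathcal E$ converge. Hence the infimum is at most $D$.

Conversely, time averaging does not increase $\mathcal E$, so

$$\mathcal E(X+\Gamma)^{1/2}\ge\mathcal E(X^\tau)^{1/2}-\mathcal E(\Gamma^\tau)^{1/2}.$$

As $\tau\to\infty$, $\mathcal E(\Gamma^\tau)$ tends to $a=M_0^F(\{0\})$. It remains to show that $a=0$. We use an infrared argument of the type that excludes long-range order in one dimension [22].

If $a>0$, Proposition 1 applied to $C_F$ gives, for all small $k>0$,

$$\int\frac{M_k^F(d\omega)}{\omega}\ge\frac{a}{2vk}.$$

This is not integrable in $k$. On the other hand, the average of $M^F_k$ over the Brillouin zone is $2\omega S_F(d\omega)$, where $S_F$ is the spectral measure of $\langle F_0(t)F_0\rangle$. The zone average of the left side is therefore at most $2\|F\|^2$, a contradiction. ∎

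### 4.2. Upper bound on the energy

Let $\eta$ be a configuration of occupations, and let $\eta^x$ be obtained by moving one boson from $x$ to $x+1$. Write $\nabla_xg=g(\eta^x)-g(\eta)$. The ground state defines a real measure $\sigma_x$ on pairs $(w,\eta)$ through

$$\int G\,d\sigma_x=2J\langle b^\dagger_{x+1}b_x\,G\rangle$$

for local functions $G(w,\eta)$. Its total mass is $\mathcal T$.

Let $\psi_l$ and $\psi_r$ be the positive left and right eigenvectors of $\mathcal H_L(A)$ for the eigenvalue $E_L(A)$, and put $g=\frac12\ln(\psi_l/\psi_r)$. The matrix $e^g\mathcal H_L(A)e^{-g}$ has $\sqrt{\psi_l\psi_r}$ as both left and right eigenvector. Its symmetric part thus has a positive eigenvector with eigenvalue $E_L(A)$, which by Perron-Frobenius is its lowest eigenvalue. In this symmetric part, each hopping amplitude across bond $x$ is multiplied by $\cosh(A+\nabla_xg)$.

As a trial vector take $\sqrt{p(\eta)}$, where $p$ is the ground-state distribution of the occupations in $\Lambda=[1,L]$, conditioned on the potential in $\Lambda$. Let $\sigma^\Lambda_x$ be the marginal of $\sigma_x$ on the variables in $\Lambda$. By the Cauchy-Schwarz inequality, the hopping weight of the trial vector on each bond dominates $|\sigma_x^\Lambda|$. This includes the two end bonds, because $\|b\|=\sqrt{n_*}$. Since $\langle W_x\rangle=e_0+\mathcal T$, we obtain

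$$\mathbb E E_L(A)\le L(e_0+\mathcal T)-\sum_{x=0}^L\int\cosh(A+\nabla_xg)\,d|\sigma^\Lambda_x|. \tag{14}$$

We first use (14) at $A=0$, where the left side is $Le_0+O(1)$. It shows that the total variations of the $\sigma_x^\Lambda$ sum to at most $L\mathcal T+O(1)$. Passing to a marginal cannot increase the total variation. By translation invariance, every finite-window marginal of $\sigma_0$ therefore has total variation at most its mass $\mathcal T$. Thus $\sigma_0$ is a positive measure.

For $F$ diagonal in the occupation basis, (13) reads

$$\langle q_F\rangle=\int(1+\nabla_0\Gamma)^2\,d\sigma_0.$$

In $L^2(\sigma_0)$, let $\xi$ be the component of the constant function 1 orthogonal to all such $\nabla_0\Gamma$. Then

$$D'\equiv\int\xi^2\,d\sigma_0=\int\xi\,d\sigma_0=\inf_{F\ \mathrm{diagonal}}\langle q_F\rangle\ge D,$$

by Lemma 3. The function $g$ is itself a diagonal admissible operator. Orthogonality and translation invariance therefore give

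$$\sum_{x=0}^L\int\xi_x\,\nabla_xg\,d\sigma_x=0,$$

since $\nabla_xg$ vanishes on all other bonds. Now insert

$$\cosh y\ge1+\tfrac12y^2\ge1+A\xi_xy-\tfrac12A^2\xi_x^2$$

in (14), with $y=A+\nabla_xg$. The terms containing $g$ cancel, and the sum is at least $(L+1)(\mathcal T+\frac12D'A^2)$. This proves (12).

### 4.3. Lower bound on the energy

Fix an admissible $F$, and restrict $\Gamma$ to the translates supported in $\Lambda$. Then $E_L(A)$ is at least the lowest eigenvalue of the Hermitian part of $e^{A\Gamma}\mathcal H_L(A)e^{-A\Gamma}$.

Up to end terms, this operator is $e^{A\Gamma}e^{AX}\mathcal He^{-AX}e^{-A\Gamma}$. The $n$-fold commutator of $\Gamma$ with a local operator is bounded by $n!\,\mathrm{const}^n$, uniformly in $L$ and $w$ [14]. We may therefore expand for small $A$. The first-order term is anti-Hermitian, and the Hermitian part is

$$\mathcal H^{\rm open}_L-\frac{A^2}2\sum_x(q_F)_x+O(|A|^3L)+O(1), \tag{15}$$

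with errors in operator norm.

For each $w$, take the normalized ground-state projector of the first two terms. Average it over the disorder and over translations, and let $L\to\infty$ along a subsequence. The limit state $\langle\cdot\rangle_A$ has energy per site between $e_0$ and $e_0+O(A^2)$. Hence

$$e(A)\ge e_0-\tfrac12A^2\langle q_F\rangle_A-O(|A|^3).$$

The state $\langle\cdot\rangle_A$ is real and satisfies (3) up to $O(A^2)$. Its limit points as $A\to0$ are thus ground states, and

$$\limsup_{A\to0}\frac{2[e_0-e(A)]}{A^2}\le\inf_F\;\max_{\text{ground states}}\langle q_F\rangle.$$

The expectation $\langle q_F\rangle$ is convex in $F$. It is affine and continuous in the state, which ranges over a compact convex set. The minimax theorem [23] allows us to exchange the infimum and the maximum, and by Lemma 3 the right side is $\max D$. Inequality (12) gives the opposite bound on the lower limit. This proves Theorem 2. ∎

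## 5. The overlap of $\omega$-scans as an order parameter

We describe a finite relative frequency resolution by a continuous probability density $R$ supported in $[-\delta,\delta]$. On the logarithmic axis $u=\ln\omega$, the measured scan is

$$p_k(u)=\int R(u-\ln\omega)\,\nu_k(d\omega).$$

Let both scans start at the frequency $\theta k$, where $\theta>0$ is a fixed velocity. For $\lambda>1$ we define their overlap as the common area

$$O(k,k/\lambda)=\int_{\ln(\theta k)}^\infty\min\{p_k(u),\,p_{k/\lambda}(u)\}\,du. \tag{16}$$

This adapts the proposal of Ref. [5], which uses the normalized scalar product of two scans of $S$ at a fixed separation $\Delta k$. We use the absorbed energy, a fixed ratio of wave vectors and the common area.

**Theorem 4.** *Let $P(u)=\int_{c>0}R(u-\ln c)\,m(dc)$. For all $U$, $\mu$, $n_*$ and every bounded stationary potential,*

$$\lim_{k\to0}O(k,k/\lambda)=1-f_s+\int_{\ln\theta}^\infty\min\{P(u),P(u+\ln\lambda)\}\,du. \tag{17}$$

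*The bounds (1) hold, with $M$ the smallest positive integer such that $\lambda^M\theta\ge c_*e^\delta$. In particular, the limit equals 1 if and only if $\rho_s=0$, and it equals $1-f_s$ whenever $\lambda\theta\ge c_*e^\delta$.*

*Proof.* By Theorem 2, $m$ has mass $f_s$. Split each scan into the two parts of Proposition 1.

The part with $\omega>vk$ converges pointwise to a fixed profile $p_{\rm reg}$, and its area converges to the area $1-f_s$ of $p_{\rm reg}$. It therefore converges in $L^1$. The same limit holds for both scans.

On the range of integration, the acoustic part of $p_k$ approaches $P(u-\ln k)$ in $L^1$. Likewise, that of $p_{k/\lambda}$ approaches $P(u-\ln k+\ln\lambda)$. The identity $\min(a+b,a+b')=a+\min(b,b')$ then gives (17).

To bound the last integral, divide $[\ln\theta,\infty)$ into intervals of length $\ln\lambda$. Let $P_0,P_1,\dots$ be the areas of $P$ in these intervals. They sum to at most $f_s$, and $P_j=0$ for $j\ge M$. The integral is at most

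$$\sum_j\min(P_j,P_{j+1})\le\sum_jP_j-\max_jP_j\le\Big(1-\frac1M\Big)f_s .$$

This proves (1). ∎

In an insulator, the whole spectrum thus stops dispersing at small $k$. In a superfluid, the part that keeps dispersing has weight exactly $f_s$.

The cutoff $\theta$ only guards against modes of zero velocity. These are absent if the static susceptibility $\chi(k)=2\int S(k,\omega)\,d\omega/\omega$ stays bounded as $k\to0$, because Proposition 1 gives

$$\mathcal T\int\frac{m(dc)}{c^2}\le\liminf_{k\to0}\chi(k).$$

In that case one may set $\theta=0$ in (16) and (17). If moreover $m$ is a single line, as Luttinger theory predicts, the limit is $1-f_s$ for every $\lambda\ge e^{2\delta}$.

## 6. Results for hardcore bosons

For $n_*=1$ the stiffness can be computed exactly. Let the potential be ergodic, and let $N(E)$ be the integrated single-particle density of states. The Lyapunov exponent is given by the Thouless formula [24],

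$$\gamma(z)=\int\ln\left|\frac{E-z}{J}\right|dN(E).$$

After a Jordan-Wigner transformation, the kernel (7) depends only on the fermionic one-body density matrix. Energy minimization fixes this to be the Fermi projection, because $\mu$ is almost surely not an eigenvalue [24]. All ground states thus have the same spectrum $\nu_k$.

**Theorem 5.** *For every $\mu$ and $A>0$,*

$$e(A)=e_0-\frac1{2\pi}\int_{-\infty}^\infty\big[A-\gamma(\mu+iy)\big]_+\,dy,\qquad \rho_s=D=\frac1\pi\lim_{y\downarrow0}\frac{y}{\gamma(\mu+iy)}. \tag{18}$$

The first formula is the many-body counterpart of the known relation between the Lyapunov exponent and the spectrum in an imaginary gauge field [25].

### 6.1. Exact solution with reservoirs

A similarity transformation moves the gauge field to the last bond. The end terms become $-J(b_1+b_1^\dagger)$ and $-J(gb_L+g^{-1}b_L^\dagger)$, where now $g=e^{A(L+1)}$.

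Following Ref. [26], multiply each end term by the $\sigma^x$ operator of an auxiliary spin. These operators are conserved. By Perron-Frobenius comparison, the smallest real part in the spectrum is still $E_L(A)$. The Jordan-Wigner transformation now gives a quadratic Hamiltonian. It contains two auxiliary Majorana fermions, coupled with strength $J$ to

$$l=c_1+c_1^\dagger,\qquad r=i(gc_L-g^{-1}c_L^\dagger).$$

Its eigenvalues are $\mathrm{const}+\frac12\sum_a\pm\varepsilon_a$, where the constant does not depend on the end terms. The smallest real part is $\mathrm{const}-\frac12\sum_a|\operatorname{Re}\varepsilon_a|$. Using $\int\ln|1+\varepsilon^2/y^2|\,dy=2\pi|\operatorname{Re}\varepsilon|$, we find

$$E_L(A)=E_L^{\rm open}-\frac1{4\pi}\int\ln|d(y)|\,dy,$$

where $d(y)$ is the ratio of the products $\prod_a(y^2+\varepsilon_a^2)$ with and without the end terms.

Integrating out the chain gives $d=\det(1+2J^2\Sigma/iy)$, with $\Sigma$ the $2\times2$ propagator of $l$ and $r$. Let $G=(h-\mu-iy)^{-1}$, where $h$ is the single-particle Hamiltonian of the open chain. The contractions of $c$ with $c^\dagger$ and of $c^\dagger$ with $c$ are $G$ and $-\bar G$, so

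$$\Sigma_{ll}=2i\operatorname{Im}G_{11},\qquad\Sigma_{rr}=2i\operatorname{Im}G_{LL},\qquad\Sigma_{lr}\Sigma_{rl}=|gG_{1L}+g^{-1}\bar G_{1L}|^2 .$$

Therefore

$$d(y)=\Big(1+\frac{4J^2}{y}\operatorname{Im}G_{11}\Big)\Big(1+\frac{4J^2}{y}\operatorname{Im}G_{LL}\Big)+\frac{4J^4}{y^2}\,\big|gG_{1L}+g^{-1}\bar G_{1L}\big|^2 .$$

The first product lies between 1 and $(1+4J^2/y^2)^2$. In the second term, $|G_{1L}|=J^{L-1}/|\det(h-\mu-iy)|$, so $L^{-1}\ln|G_{1L}|\to-\gamma(\mu+iy)$ almost surely for $y\ne0$. Hence

$$L^{-1}\ln d(y)\to2\,[A-\gamma(\mu+iy)]_+ .$$

The bound $|G_{1L}|\le\min(|y|^{-1},J^{L-1}|y|^{-L})$ provides an integrable majorant, independent of $L$ and $w$. Dominated convergence proves the first formula in (18).

Since $\gamma$ is positive and harmonic in the upper half-plane, $\gamma(\mu+iy)/y$ increases to a limit $\ell\in(0,\infty]$ as $y\downarrow0$. Substituting $y=Au$ gives, by monotone convergence,

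$$\rho_s=\frac1\pi\int[1-\ell|u|]_+\,du=\frac1{\pi\ell}.$$

This is the second formula. ∎

### 6.2. QP and RB potentials

If $\gamma(\mu)>0$, then $\rho_s=0$. If $\gamma(\mu)=0$ and the derivative $N'(\mu)$ exists, finite or infinite, the Thouless formula gives $\ell=\pi N'(\mu)$. We then recover $\rho_s=v_F/\pi$ with the Fermi velocity $v_F=1/\pi N'(\mu)$.

For the RB potential $\gamma$ is positive everywhere [24], so the overlap tends to 1 at every $V>0$.

For the QP potential with any irrational $r$, $\gamma=\max\{0,\ln(V/4J)\}$ on the spectrum [27], and $\gamma>0$ outside it. The function $N$ is absolutely continuous for $V<4J$ [28]. At $V=4J$ the spectrum has zero measure [29], so $N'=\infty$ at almost every filling. For $\lambda\theta\ge c_*e^\delta$ and almost every filling, we conclude that

$$\lim_{k\to0}O(k,k/\lambda)=\begin{cases}1-\dfrac{1}{\pi^2\,\mathcal T\,N'(\mu)}<1,&V<4J,\\[2mm]1,&V\ge4J.\end{cases} \tag{19}$$

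The crossover observed in Ref. [5] thus has a sharp counterpart, located exactly at $V=4J$.

## 7. Experimental considerations

The overlap (16) needs only two scans of the absorbed energy, each normalized by its total area. It requires no absolute calibration and no knowledge of $U$ or of the potential. The relative frequency resolution can remain fixed as $k$ decreases.

A single scan at finite $k$ already bounds the stiffness. A positive harmonic function $f$ on the right half-plane obeys Harnack's inequality $|\nabla\ln f|\le1/\operatorname{Re}z$. Apply it to $\operatorname{Re}\Phi$ in each variable, for the kernel (7). Together with (11) and $Y(0,s)\ge D/s$, this gives, for every $s>0$ and $v>v_0$,

$$\rho_s\le e^{2v|k|/s}\left[\mathcal T\int\frac{s^2}{s^2+\omega^2}\,\nu_k(d\omega)+2C_1s\right]. \tag{20}$$

Here $C_1$ is bounded in terms of $J$, $n_*$ and $v$ alone. The right side tends to $\rho_s$ when $k\to0$ and then $s\to0$.

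We have not obtained a rate of convergence in (17). Near the transition, one expects that the wavelength must exceed the localization length. Our results concern zero temperature and do not include a trap.

## 8. Summary and conclusions

We have shown that the overlap of two Bragg scans is an exact order parameter for the loss of superfluidity in the disordered Bose-Hubbard chain, at any interaction strength. For a sufficiently large ratio of wave vectors it equals the normal fraction. The proof shows that the long-wavelength spectrum has an acoustic part with a well-defined distribution of velocities, and that the weight of this part is the thermodynamic stiffness. For hardcore bosons the stiffness follows from the Lyapunov exponent at every chemical potential.

Three limitations remain. The site occupation is capped, which is needed for the Lieb-Robinson bound. We have not proved that the acoustic part is a single line, although (1) does not require it. Finally, the overlap tends to one in both the Bose glass and the Mott insulator, which must still be told apart by the gap or the compressibility.

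In higher dimensions, with $k$ along a lattice axis, Proposition 1 applies to the kernel summed over the transverse coordinates. Theorem 4 then holds with $f_s$ replaced by $D/\mathcal T$. The identification of $D$ with the stiffness uses one dimension, through Lemma 3, and remains open there.
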